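# Universality Class of the Smectic C – Smectic I Critical Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a renormalization group theory of the smectic C–smectic I (C–I) critical point, which has been assigned to a new universality class of layered systems. For achiral materials the upper critical dimension is four rather than six. The three-dimensional Ising fixed point is stable to all orders in the coupling to the layers, with a new correction-to-scaling exponent $\omega=\eta^2/(2+\eta)$. An $\epsilon$ expansion shows that, for isotropic or weakly anisotropic layers, this fixed point is reached from any value of the bending stiffness. Chirality is a relevant perturbation and makes the exponents classical.

PACS numbers 61.30, 64.60.Fr, 64.70.M

The smectic C (C) and smectic I (I) phases are stacks of fluid layers of tilted molecules. Because the tilt induces six-fold bond order [1], the two phases have the same symmetry, and the first-order line between them can end at a critical point (CP). Krishna Prasad et al. [2] located this point in a binary mixture with one chiral component. From the layer spacing $d$ they obtained $\beta=0.51\pm0.01$ and $\delta=1.82\pm0.2$. They took these values as support for the proposal of Defontaines and Prost (DP) [3] that critical points of layered systems form a new universality class, with $\delta=2\pm0.1$. That proposal followed the work of Park, Lubensky, Barois and Prost [4], who found an upper critical dimension of six for the smectic A–smectic A CP.

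The smectic A$_d$–smectic A$_2$ CP and the electric field induced CP of chiral smectics have been placed in the same class [2,3]. The C–I point has also been studied in racemic mixtures, by calorimetry, where mean-field-like behaviour was reported [5], and by dynamic compression [6]. To our knowledge, Refs. [3,4] remain the standing theory of these points.

In this letter we show that the elastic theory of smectics leads to a different classification:

| Critical point | Upper critical dimension | Behaviour in three dimensions |
|---|---|---|
| Achiral C–I, and A–A | 4 | Ising: $\beta=0.3264$, $\delta=4.790$ |
| Helical (chiral) C–I | 5/2 | Classical: $\beta=1/2$, $\delta=3$ |
| Field induced | 3 | Classical with logarithms |

The first row is the main result. We establish the stability of the Ising point directly in dimension $D=3$, and then follow the flow towards it in $D=4-\epsilon$. The other two rows reduce to known problems. These are renormalization group derivations, not constructive proofs. We consider a bulk, stress-free sample with short-range or screened forces, and assume that the CP is not pre-empted by a modulated phase or by the unbinding of dislocations [7].

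Let $\phi$ be the deviation of the bond-order amplitude from its critical value, $u$ the layer displacement and $\psi$ the tilt azimuth, to which the bond direction is locked. The local rotation is $\Omega=(\partial_yu,-\partial_xu,\psi)$ and the rotationally invariant strain [8] is $E=\partial_zu-\frac12(\nabla u)^2$. At fixed pressure and chemical potentials, in units of $k_BT$,

$$H=\int d^Dx\Big[-h\phi+\frac r2\phi^2+\frac v{4!}\phi^4+\frac B2(E-\lambda\phi)^2+\frac12Q(\nabla\phi,\nabla\Omega)\Big].\tag{1}$$

Here $Q$ is a positive quadratic form. A $\phi^3$ term has been removed by shifting $\phi$ together with the reference spacing. In an achiral material, inversion symmetry forbids terms $\phi\nabla\Omega$. Zero stress gives $\langle E\rangle=\lambda\langle\phi\rangle$, so $d$ measures the order parameter. Omitting $\psi$ gives the smectic A problem.

We first take $E=\partial_zu$ and $B\to\infty$, and show below that the omitted terms are irrelevant. Write $\mathbf q=(\mathbf p,q_z)$. Then $u_q=\lambda\phi_q/iq_z$, and the Gaussian integral over $\psi$ leaves a $\phi^4$ theory with inverse propagator

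$$G^{-1}(\mathbf q)=r+C(\mathbf q)+N(\mathbf q)/q_z^2 .\tag{2}$$

$C$ is a positive quadratic form. $N$ is positive, smooth on the unit sphere and homogeneous of degree four. On the plane $q_z=0$ it equals $\lambda^2K(\hat{\mathbf p})p^4$, where $K$ is the bending modulus. The uniform mode does not feel the last term of (2), and is therefore the softest.

The critical dimension six is that of a cubic vertex held constant as the CP is approached. In equilibrium this vertex is not constant. Expanded about its minimum, the potential is $r'\varphi^2/2+w\varphi^3/6+v\varphi^4/24$, and the minimum is global only if $w^2\le3vr'$. The kernel in (2) is homogeneous of degree two and bounded below by $C$, so ordinary power counting applies. The cubic loop parameter obeys

$$w^2r'^{(D-6)/2}\le 3v\,r'^{(D-4)/2}.\tag{3}$$

Mean-field theory thus holds along every equilibrium path to the CP when $D>4$.

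For $D<4$ we expand about the Ising critical point, using its operator product expansion [9]. Its only relevant operators are $\phi$ and the energy density. They are the lowest odd and the lowest nontrivial even operator, with dimensions $\Delta_\phi=(D-2+\eta)/2$ and $\Delta_e$. In three dimensions $\Delta_\phi=0.518149$ and $\Delta_e=1.412625$ [10], so $\eta=0.036298$.

Choose coordinates in which $C=q^2$, and let $G_0\propto q^{\eta-2}$ be the exact Ising correlation function. The term $N/q_z^2$ is not integrable across $q_z=0$ and cannot be expanded directly. We decouple it by a Gaussian field $\sigma$ with coupling $i\sigma\phi$, and average over $\phi$. This gives an exact graphical expansion. Its vertices are the connected Ising functions with four or more legs, and its lines are

$$S(\mathbf q)=\frac{N}{q_z^2+NG_0}\simeq\frac1{G_0(p)}\,\frac{\theta^2p^2}{q_z^2+\theta^2p^2},\qquad \theta^2=\frac{N(\mathbf p,0)\,G_0(p)}{p^2}\propto p^{\eta}.\tag{4}$$

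The second form holds for $\theta\ll1$. At lowest order the correlation function of $\phi$ is $G_0-G_0^2S$. The layers therefore freeze $\phi$ in a wedge $|q_z|<\theta p$, which closes at long distances.

This alone does not show stability, because a thin wedge is long ranged in real space. The part of $S$ in a shell $q\sim k$ has magnitude $\theta k^D/G_0(k)$, in-plane range $1/k$, and range $R=1/\theta k$ along $z$.

Consider any graph with $I$ lines in this shell. An Ising function carrying in-plane momentum $k$ decays along $z$ within a distance $1/k$. The line ends therefore group into $M$ clusters of that size, which exchange only small momenta through the Ising medium. The operator product expansion replaces the $j$th cluster, containing $n_j$ line ends, by local operators of dimension $\Delta_j$. There are three restrictions:

- Momentum conservation requires $n_j\ge2$.
- An odd operator requires odd $n_j$, and hence $n_j\ge3$.
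- The identity requires $n_j\ge4$, since $n_j=2$ has been summed in (4).

Each line gives a factor $\theta$, and each of the $M-1$ relative $z$ integrations gives at most $1/\theta$. The remaining factors are fixed by dimensions. The graph is thus an interaction among operators strung along a needle of length $R$. At a length $L$ between $1/k$ and $R$, its dimensionless strength is at most of order

$$\theta^{\,I-M+1}(kL)^{D-\sum_j\Delta_j}.\tag{5}$$

Since $I=\frac12\sum_jn_j\ge M$, this is at most $\theta$ at $L=1/k$. If only one operator differs from the identity, the interaction is already local at that scale. Otherwise (5) changes monotonically with $L$, and at $L=R$ it equals $\theta^\zeta$, where

$$\zeta=\sum_j\Big(\Delta_j+\frac{n_j}2-1\Big)-(D-1).\tag{6}$$

An odd operator contributes at least $\Delta_\phi+\frac12=(D-1+\eta)/2$ to the sum. A nontrivial even operator contributes at least $\Delta_e$, which is larger both for $D=3$ and near $D=4$. The identity contributes at least 1. With two or more nontrivial operators, therefore,

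$$\zeta\ge\eta>0 .$$

Equality holds only for two operators $\phi$ joined by three lines. This graph does not vanish, since it is a positively weighted integral of the square of the four-point vertex.

Beyond $R$ each needle acts as a local term. Local terms shift the critical temperature, change $C$, or are irrelevant. The changes in $C$ form a convergent geometric series over the shells, and inserting an induced interaction into a graph of a lower shell supplies a further factor of its small strength. The Ising point is therefore stable for any anisotropy of $N$. Since $\theta\propto k^{\eta/2}\propto R^{-\eta/(2+\eta)}$, the leading correction decays as $\theta^\eta\propto R^{-\omega}$, with

$$\omega=\frac{\eta^2}{2+\eta}=6.5\times10^{-4}\quad(D=3).\tag{7}$$

There is a simple interpretation. Summed over shells, the three-line graph is an interaction along the layer normal that falls as $|z|^{-1-4/(2+\eta)}$. The exponent $4/(2+\eta)$ exceeds Sak's threshold $2-\eta$ for the irrelevance of long-range forces [11] by exactly $\omega$.

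We can now restore the omitted terms. Up to a factor and higher gradients, $\sigma$ is the normal stress, and the compression energy can be written $i\sigma(\phi-E/\lambda)+\sigma^2/2B\lambda^2$. The propagators of $\sigma$, $u$ and $\psi$ are bounded by multiples of $1/G_0$, $q^{-4}$ and $q^{-2}$. For $D=3$, then, $\sigma$ has dimension at least $3-\Delta_\phi$, while $\nabla u$ and $\Omega$ have dimension at least $\frac12$. At zero stress, rotational invariance forbids a mass for $\Omega$.

The leading omitted vertices are $\sigma(\nabla u)^2$, $\Omega\nabla\phi\nabla\phi$, $\phi(\nabla\Omega)^2$, $\sigma\phi^2$ and $\sigma^2$. Their dimensions exceed 3 by at least

$$1-\Delta_\phi,\qquad \tfrac12,\qquad \Delta_\phi,\qquad \Delta_e-\Delta_\phi,\qquad 3-2\Delta_\phi ,$$

respectively. The smallest of these numbers is 0.48. Such vertices allow $n_j=2$ for an odd operator, but (6) still gives $\zeta\ge\eta-1$. A needle can thus enhance them by no more than $1/\theta\propto k^{-0.02}$, and they remain irrelevant.

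Let $t$ be the distance from the CP along the coexistence line. The jump in the spacing, the critical isotherm and the static compression modulus then follow

$$\Delta d\propto|t|^{0.3264},\qquad |d-d_c|\propto|h|^{1/4.790},\qquad B_{\rm eff}\propto|t|^{1.237}.\tag{8}$$

The argument so far requires $\theta^\eta$ to be small. To see whether the flow reaches this region we turn to $D=4-\epsilon$. We begin with isotropic layers and arbitrary stiffness $\kappa=\lambda^2K$. The general stable critical kernel is

$$G^{-1}=cp^2+\Big(\sqrt{c_z}\,q_z-\frac{\sqrt\kappa\,p^2}{q_z}\Big)^2=\frac{c_z(q_z^2+a^2p^2)(q_z^2+b^2p^2)}{q_z^2},\tag{9}$$

with $c>0$, $a+b=s\equiv\sqrt{c/c_z}$ and $ab=\sqrt{\kappa/c_z}$. The roots $a,b$ may be complex conjugates. The parameter $\theta=\sqrt{\kappa c_z}/c$ extends the wedge angle to all positive values. Partial fractions and Fourier transformation in $D=4$ give

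$$G(\rho,z)=\frac{1}{4\pi^2c_z(a^2-b^2)}\Big[\frac a{\rho^2+a^2z^2}-\frac b{\rho^2+b^2z^2}\Big]=\frac1{4\pi^2\sqrt{cc_z}\,\rho|z|}\;\frac y{y^2+s^2},\tag{10}$$

where $\rho$ is the in-plane distance and $y=(\rho^2-abz^2)/\rho|z|$.

To find the coefficient of the logarithm in a scale-invariant integral, set $|z|=1$ and replace $d^4x$ by $8\pi\rho^2d\rho$. The variable $y$ then covers the real line, and $d\rho/\rho=dy/\sqrt{y^2+4ab}$ is even in $y$. The even part of $d\rho$ is $dy/2$, and the odd part of $\rho\,d\rho$ is $y\,dy/2$. Using

$$\int\frac{y^2\,dy}{(y^2+s^2)^2}=\frac\pi{2s},\qquad\int\frac{y^4\,dy}{(y^2+s^2)^3}=\frac{3\pi}{8s},$$

we obtain, per unit of $l=\ln(1/k)$,

$$\int G^2=\frac1{8\pi^2c^{3/2}c_z^{1/2}},\qquad\int\rho^2G^3=\frac3{128\pi^4c^2c_z},\qquad\int z^2G^3=0 .\tag{11}$$

The corrections to $v$, $r$ and $G^{-1}$ are $-\frac32v^2\int G^2$, $-\frac12vr\int G^2$ and $\frac1{12}v^2\int(\mathbf q\cdot\mathbf x)^2G^3$. The last is analytic in $\mathbf q$, so $\kappa$ is unrenormalized, like the singular kernel of a dipolar magnet [12]. With $g=vk^{-\epsilon}/(16\pi^2c^{3/2}c_z^{1/2})$, and without rescaling lengths,

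$$\frac{dg}{dl}=\epsilon g-3g^2,\quad\frac{d\ln r}{dl}=-g,\quad\frac{d\ln c}{dl}=\frac{g^2}6,\quad\frac{d\ln c_z}{dl}=O(g^3),\quad\frac{d\ln\theta}{dl}=-\frac{g^2}6 .\tag{12}$$

Hence $g\to\epsilon/3$, and $\theta$ decreases at the rate $\eta=\epsilon^2/54$ whatever its value. There is no interacting fixed point at finite stiffness. Small $\theta$ is reached in a finite interval of $\eta l$, so by continuity it is also reached for weakly anisotropic layers.

It remains to cross the range in which $\theta$ is small but $\theta^\eta$ is not. Here we allow any anisotropy. Completing the square in $\mathbf p$ writes $C$ as an in-plane form of overall size $c$ plus $c_zq_z^2$. By (6), the only correction to the Ising flow that survives at small $\theta$ is the three-line graph. In units with $C=q^2$,

$$G(\mathbf p,z)\simeq\frac1{2p}\Big[e^{-p|z|}-\theta(\hat{\mathbf p})\,e^{-\theta(\hat{\mathbf p})p|z|}\Big].\tag{13}$$

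The cube of the first term increases both $\ln c$ and $\ln c_z$ at the rate $\eta$. The cube of the second has negligible in-plane moments, but its $z^2$ moment is of order $\theta^0$. It decreases $\ln c_z$ at a rate $\mathcal A\eta$, where to leading order

$$\mathcal A=\frac{\int F_\theta^3\,d^3\rho}{\int F_1^3\,d^3\rho},\qquad \hat F_\theta(\mathbf p)=\frac{\theta(\hat{\mathbf p})\,e^{-\theta(\hat{\mathbf p})p}}{2p}.\tag{14}$$

$\mathcal A$ is positive because $\hat F_\theta$ is. A value $\mathcal A>1$ could drive $c_z$ to zero, so we must exclude it.

The radial integral in $\int p\,|\hat F_\theta|^2d^3p$ does not depend on $\theta(\hat{\mathbf p})$. Lieb's sharp Sobolev inequality [13] states that, among functions on $\mathbb R^3$ with a given value of this norm, $\int|F|^3$ is largest precisely for multiples of translates and dilates of $1/(1+\rho^2)$. Since $F_1=1/[4\pi^2(1+\rho^2)]$, we have $\mathcal A<1$ unless $\theta$ is independent of direction.

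In the isotropic case $\mathcal A=1$ at this order, in agreement with (11), and the next order decides. With full Ising vertices $v_4$, the three-line graph gives

$$\mathcal A\eta\,dl=\frac1{24}\int_{\rm shell}\frac{d^{D-1}p_1\,d^{D-1}p_2}{(2\pi)^{2D-2}}\;\frac{v_4^2}{p_1p_2p_3P^3},\tag{15}$$

where $p_3=|\mathbf p_1+\mathbf p_2|$ and $P=p_1+p_2+p_3$. In modified minimal subtraction at unit scale, the standard results [14] are

$$v_4=16\pi^2g\Big(\frac{e^{\gamma_E}}{4\pi}\Big)^{\epsilon/2}\Big[1+g\sum_i(\ln p_i-1)\Big],\qquad\eta=\frac{g^2}6-\frac{g^3}8 .$$

The measure in (15) equals $2(2\pi)^{\epsilon-4}(2\mathcal T)^{-\epsilon}\prod_ip_i\,dp_i/\Gamma(2-\epsilon)$, where $\mathcal T$ is the area of the triangle with sides $p_i$.

At the fixed point the integrand is scale invariant, so we evaluate it at $P=2$. Put $p_i=1-\alpha_i$, so that $\sum\alpha_i=1$ and $\mathcal T^2=\alpha_1\alpha_2\alpha_3$. The leading term is $g^2/6$, with uniform weight on this simplex, where $\langle\ln\alpha_i\rangle=-\frac32$ and $\langle\ln p_i\rangle=-\frac12$. The vertices, the area and the prefactors give relative corrections $-9g$, $(\frac94-\ln2)\epsilon$ and $(1-\ln2)\epsilon$. Dividing by $\eta$ adds $3g/4$. With $g=\epsilon/3$,

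$$\mathcal A=1-\big(2\ln2-\tfrac12\big)\epsilon+O(\epsilon^2)<1 .\tag{16}$$

A needle generated at stage $l'$ acts as a gradient term only on modes whose wavelength along $z$ exceeds its length. Its inverse length is $b(l')e^{-l'}$, with $b\simeq\sqrt{\kappa/c}$. A typical mode at stage $l$ has $q_z=a(l)e^{-l}$, with $a\simeq\sqrt{c/c_z}$. The negative contribution is therefore delayed. Starting from a stage $l=0$ at which $\theta\simeq b/a$ is small, we have $c\propto e^{\eta l}$ and

$$c_z(l)=c_z(0)+\eta\int_0^lc_z\,dl'-\mathcal A\eta\int_0^{l_-}c_z\,dl',\qquad b(l_-)e^{-l_-}=a(l)e^{-l}.\tag{17}$$

We set $l_-=0$ if the last equation has no positive root. Smoothing the cutoff shifts $l_-$ by a bounded amount, which does not affect the conclusion.

Since $\mathcal A>0$, Gronwall's inequality gives $c_z\le c_z(0)e^{\eta l}$. Hence $a(l)\ge a(0)>b(0)$, while $b(l)=b(0)e^{-\eta l/2}$. It follows that $l_-\le l_*\equiv l/(1+\eta/2)$. Since $\mathcal A\le1$, Eq. (17) then gives

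$$c_z(l)>\eta\int_{l_*}^lc_z\,dl' .$$

Now take $f=e^{\eta l}+(\eta/\omega)e^{(\eta-\omega)l}$, with $\omega=\eta^2/(2+\eta)$. Because $\eta l_*=(\eta-\omega)l$,

$$\eta\int_{l_*}^lf\,dl'-f(l)=e^{(\eta-\omega)l}\Big[\frac\omega{\eta-\omega}-o(1)\Big],\tag{18}$$

which is positive beyond some $l_1$. Choose a positive multiple of $f$ lying below $c_z$ on $[0,l_1]$. The last two relations show that $c_z$ can have no first crossing with it.

Thus $c_z/c$ stays between two positive constants, and $\theta$ decays as $e^{-\eta l/2}$. The flow enters the region of stability found above. The last term of (17) is then of relative order $e^{-\omega l}$, which reproduces (7).

Although this approach is very slow, its effect on the exponents is small. Along the flow (17), $d\ln c_z/dl$ lies between 0 and $\eta$, and $c_z$ enters $g$ only as $c_z^{-1/2}$. To order $\epsilon^2$, the effective thermodynamic exponents at small $\theta$ are those of an Ising model whose dimension is lowered by at most $\eta/2$. Extrapolated to $D=3$, this shift is less than 0.02.

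We next consider chirality, which was set aside in Ref. [2]. It allows the term $\phi\,\partial_z\psi$, whose dimension $\Delta_\phi+\frac32$ is less than 3. This term is relevant at the Ising point.

On scales longer than the pitch the medium is uniaxial. Its soft variables are $u$ and the phase $\chi$ of the helix measured relative to the layers. The equilibrium twist per layer depends on $\phi$, and tilting the helix axis away from the layer normal costs energy. After minimizing over the layer strain, the terms of lowest order in gradients are

$$\tfrac12J_z(\partial_z\chi-\mu\phi)^2+\tfrac12J_\perp(\nabla_\perp\chi)^2 .$$

No symmetry makes $\mu$ or $J_\perp$ vanish. Integrating over $\chi$ adds to $G^{-1}$ the term

$$\frac{\mu^2J_zJ_\perp p^2}{J_zq_z^2+J_\perp p^2}.\tag{19}$$

This vanishes only on the line $p=0$. The critical modes have $p\sim q_z^2$, so the effective dimension is $1+2(D-1)$. It exceeds four when $D>5/2$, as for an elastic transition with a single soft direction [15].

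For $D=3$, with $q_z\sim k$, we have $\phi\sim k^{3/2}$ and $\nabla_\perp u,\nabla_\perp\chi\sim k^{5/2}$ in a volume $k^{-5}$. The quartic coupling and the anharmonic gradient terms are irrelevant. Layer undulations, with $q_z\sim p^2$, lie outside the soft cone and keep a finite modulus. The thermodynamic exponents are therefore classical: $\beta=\frac12$, $\gamma=1$ and $\delta=3$.

At the field induced CP, a field along $y$ in the layer plane pins $\psi$ and adds an energy $\frac12J(\partial_yu)^2$. The kernel (2) gains the term $\lambda^2Jq_y^2/q_z^2$. The critical modes have $q_x\sim q_z\sim k$ and $q_y\sim k^2$, so the effective dimension is four. Integration over $q_y$ gives

$$\int d^3q\,G^2\propto\int dq_x\,dq_z\,|q_z|\,G(q_x,0,q_z)^{3/2},$$

which diverges logarithmically with a finite positive coefficient. The first two equations of (12) then hold with $\epsilon=0$. They give the Larkin–Khmelnitskii behaviour [16], $\Delta d\propto|t|^{1/2}\,|\ln|t||^{1/3}$.

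The mixtures of Ref. [2] are chiral, and the measured $\beta=0.51\pm0.01$ agrees with our asymptotic value for that case. The measured $\delta=1.82$ is not an asymptotic exponent of any of the three fixed points.

One possible origin of that value is that the scans were made at fixed composition $X$, which is a density rather than a field [17]. Adding $(X-X_c-x_1\phi)^2/2x_2$ to the classical free energy replaces $h$, at fixed $X$, by $h-x_1^2\phi/x_2$ plus a constant. At $X=X_c$ this gives, to leading order,

$$T_c-T=m_1(d-d_c)+m_3(d-d_c)^3 ,\tag{20}$$

with $m_1$ and $m_3$ of the same sign. The shifted field vanishes at both ends of a two-phase region, so $|m_1|$ is the limiting ratio of the equilibrium width of that region to $\Delta d$. The local exponent of (20) runs from 1 to 3. Its amplitude ratio is $-1$, to be compared with the measured $-1.06$. We have not refitted the data and do not claim to have derived the value 1.82.

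Two questions remain open. We have not excluded an additional fixed point at large $\theta$ for strongly anisotropic layers, or one invisible to the $\epsilon$ expansion. Nor have we estimated the width of the Ising region, which depends on the material. Static measurements of $\Delta d$ and of the compression modulus close to the CP, in racemic and chiral forms of the same mixture, would test the predicted change from Ising to classical behaviour.

**References**

[1] D. R. Nelson and B. I. Halperin, Phys. Rev. B **21**, 5312 (1980).

[2] S. Krishna Prasad, D. S. Shankar Rao, S. Chandrasekhar, M. E. Neubert and J. W. Goodby, Phys. Rev. Lett. **74**, 270 (1995).

[3] A. D. Defontaines and J. Prost, Phys. Rev. E **47**, 1184 (1993).

[4] Y. Park, T. C. Lubensky, P. Barois and J. Prost, Phys. Rev. A **37**, 2197 (1988).

[5] H. Yao, T. Chan and C. W. Garland, Phys. Rev. E **51**, 4585 (1995).

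[6] D. Rogez, L. G. Benguigui and P. Martinoty, Eur. Phys. J. E **16**, 193 (2005).

[7] J. Prost and J. Toner, Phys. Rev. A **36**, 5008 (1987).

[8] G. Grinstein and R. A. Pelcovits, Phys. Rev. Lett. **47**, 856 (1981).

[9] J. Cardy, *Scaling and Renormalization in Statistical Physics* (Cambridge University Press, 1996), Ch. 5.

[10] F. Kos, D. Poland, D. Simmons-Duffin and A. Vichi, JHEP **08**, 036 (2016).

[11] J. Sak, Phys. Rev. B **8**, 281 (1973).

[12] A. Aharony and M. E. Fisher, Phys. Rev. B **8**, 3323 (1973).

[13] E. H. Lieb, Ann. Math. **118**, 349 (1983).

[14] H. Kleinert and V. Schulte-Frohlinde, *Critical Properties of $\phi^4$-Theories* (World Scientific, 2001).

[15] R. A. Cowley, Phys. Rev. B **13**, 4877 (1976); R. Folk, H. Iro and F. Schwabl, Z. Phys. B **25**, 69 (1976).

[16] A. I. Larkin and D. E. Khmelnitskii, Sov. Phys. JETP **29**, 1123 (1969).

[17] R. B. Griffiths and J. C. Wheeler, Phys. Rev. A **2**, 1047 (1970).
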